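\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\partial}
\newcommand{\gd}{\nabla}
\newcommand{\lp}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Systolic Rigidity for Arbitrary Fill-ins in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
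We prove the boundary systolic inequality of Brendle and Hung for stabilized scalar curvature, together with Wang's rigidity theorem, in every dimension and with no assumption on the topology of the interior. In particular, the mean curvature of an orientable fill-in of a flat torus with nonnegative scalar curvature is somewhere at most $2\pi$ divided by the systole. In place of minimal slicing, we use an elliptic regularization of a forced mean curvature flow and a maximum principle on the space of loops.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the size of the boundary of a compact manifold with nonnegative scalar curvature. We show that the systolic inequality of Brendle and Hung \cite{BH} and the rigidity theorem of Wang \cite{Wang} hold in all dimensions, and that they need a topological hypothesis on the boundary only.

\begin{theorem}\label{thm:main}
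Let $(M^n,g)$, $n\ge 3$, be a compact, connected, orientable Riemannian manifold with nonempty boundary and outward unit normal $\eta$. Let $\theta:\p M\to T^{n-1}$ be a map of nonzero degree. Call a closed curve $\alpha$ in $\p M$ a \emph{meridian} if $\alpha$ is contractible in $M$ and $\theta\circ\alpha$ is not contractible in $T^{n-1}$. Let $\sigma(M,g)$ be the infimum of the lengths of all meridians. Suppose that $\varphi\in C^\infty(M)$ satisfies
\[
-2\lp_M\varphi-|\gd^M\varphi|^2+R_M\ge 0\ \text{ in }M,\qquad H_{\p M}+\la\gd^M\varphi,\eta\rg>0\ \text{ on }\p M.
\]
Then meridians exist, and
\[
\inf_{\p M}\bigl(H_{\p M}+\la\gd^M\varphi,\eta\rg\bigr)\cdot\sigma(M,g)\le 2\pi.
\]
Equality holds exactly when $\varphi$ is constant and the universal cover of $M$ is a Euclidean product $B^2(r)\times\bR^{n-2}$.
\end{theorem}

Write $\theta=(\xi,\theta_1,\dots,\theta_{n-2})$. Brendle and Hung \cite[Theorem 1.4]{BH} assume that $n\le 7$ and that $\theta_1,\dots,\theta_{n-2}$ extend to $M$. They obtain the same bound for the shortest closed curve on which $\xi$ has nonzero degree, and Wang \cite[Theorem 1.1]{Wang} proves rigidity under the same assumptions. When these $n-2$ maps extend, $\xi$ has nonzero degree on every meridian. Hence Theorem \ref{thm:main} contains both the inequality and the rigidity statement. The three-dimensional case goes back to Ambrozio \cite{Ambrozio}. More recently, Chow \cite[Theorem 1.2]{Chow} obtained a version for the stable systole and for initial data sets, valid for spin manifolds of any dimension. It also requires the $n-2$ maps to extend.

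The extension hypothesis supplies the homology classes used in minimal slicing, and it can fail completely. For example, attaching three $0$-framed $2$-handles to $B^4$ along the Borromean rings gives a simply connected manifold with boundary $T^3$. By Lawson and Michelsohn \cite{LM}, it carries a metric of positive scalar curvature with mean convex boundary.

The inequality in Theorem \ref{thm:main} follows from a stronger, integrated one.

\begin{theorem}\label{thm:integral}
Under the assumptions of Theorem \ref{thm:main}, there is a meridian $\alpha$ with
\[
\int_\alpha\bigl(H_{\p M}+\la\gd^M\varphi,\eta\rg\bigr)\le 2\pi.
\]
\end{theorem}

\begin{corollary}\label{cor:flat}
Let $\Sigma$ be a flat torus of dimension $n-1\ge2$ whose shortest closed geodesic has length $\ell$. Among all compact orientable manifolds with $R\ge 0$ and boundary isometric to $\Sigma$, the largest value of $\min H$ is $2\pi/\ell$.
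\end{corollary}

Indeed, the upper bound is immediate. To attain it, write $\Sigma$ as a quotient of $S^1(\ell/2\pi)\times\bR^{n-2}$ by screw motions and let these act on $B^2(\ell/2\pi)\times\bR^{n-2}$.

\begin{remark}
In the proof of Theorem \ref{thm:integral}, the torus enters only through its asphericity and through the width inequality of Theorem \ref{thm:band}. By \cite[Theorem B]{BZ}, one may therefore replace $T^{n-1}$ in Theorem \ref{thm:integral} by any closed, connected, oriented $(n-1)$-manifold that is aspherical and enlargeable, such as one of nonpositive curvature.
\end{remark}

The proof starts from the following computation. Move a hypersurface $\Sigma\subset M$ inward with speed $N$, and follow a curve in $\Sigma$ with unit tangent $e$. By the Schoen--Yau rearrangement of the Gauss equation \cite{SY}, the element $H\,ds$ changes at the rate
\[
\Bigl(\lp_\Sigma N+\tfrac12\bigl(R_M-R_\Sigma+|A-H\,e\otimes e|^2\bigr)N\Bigr)ds.
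\]
If $\Sigma$ has a map of nonzero degree to a torus and $N$ is the first eigenfunction of $-\lp_\Sigma+\frac12R_\Sigma$, this rate is nonnegative. Mean curvature flow has a similar property: up to an error proportional to the time elapsed, it does not decrease the minimum of $\int H\,ds$ in a free homotopy class. On the other hand, it can only destroy a loop at a neck, where $\int H\,ds\approx2\pi$. So if all meridians had $\int H\,ds>2\pi$, a combination of the two motions would carry $\theta$ across all of $M$, which is absurd.

We implement this idea with smooth graphs in $M\times\bR$, using the elliptic regularization of Evans--Spruck \cite{ES} and Ilmanen \cite{Ilmanen}. Our curvature estimates adapt arguments of Andrews \cite{Andrews}, Brendle \cite{Brendle}, Haslhofer--Hershkovits \cite{HH} and Haslhofer--Kleiner \cite{HK}. The variations of loops are those of Lawson and Simons \cite{LS}. The relation between necks and the homotopy groups of the region swept out by the flow was studied by White \cite{White-top}.

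In Section \ref{sec:graphs} we construct the graphs, and in Section \ref{sec:necks} we describe their necks. Section \ref{sec:inequality} contains the proof of Theorem \ref{thm:integral}, and Section \ref{sec:rigidity} treats the case of equality. A noncollapsing estimate is deferred to Appendix \ref{sec:appendix}.

\section{A Family of Forced Translators}\label{sec:graphs}
In Sections \ref{sec:graphs}--\ref{sec:inequality} and in the appendix we assume that $R_M>0$ and $H_{\p M}>0$. The general case is reduced to this one at the end of Section \ref{sec:inequality}.

We will use Gromov's band width inequality \cite{Gromov} in the following form. It is the case $k=1$, $\lambda=-1$ of \cite[Theorem B]{BZ}, which builds on \cite{BW} and holds in all dimensions.

\begin{theorem}[Bi--Zhu \cite{BZ}]\label{thm:band}
Let $X^n$ be a compact oriented Riemannian manifold with a map $(X,\p X)\to(T^{n-1}\times[-1,1],T^{n-1}\times\{\pm1\})$ of nonzero degree. Let $d$ be the distance between the preimages of the two ends. Then $\inf_X(-2\lp_X f-|\gd^X f|^2+R_X)\le 8\pi^2d^{-2}$ for every $f\in C^\infty(X)$.
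\end{theorem}

\subsection*{Notation and constants}
Let $\varrho\in C^\infty(M)$ be positive in the interior and equal to the distance from $\p M$ near $\p M$. Let $\Pi$ be the nearest point projection to $\p M$, and let $h\in C^\infty(M)$ be positive with $h=H_{\p M}\circ\Pi$ near $\p M$. Fix $\delta\in(0,\frac1{10})$. Choose $\varrho_0>0$ so that these descriptions of $\varrho$ and $h$ hold on the collar $\{\varrho\le\varrho_0\}$, and $(1-\delta)\|d\Pi\|\le1$ there. Put
\[
c_0=\tfrac12\min h,\qquad R_0=\min R_M,\qquad Z_0=28/c_0,\qquad Z=Z_0+4+4\pi R_0^{-1/2},
\]
\[
\kappa=\delta c_0,\qquad a_0=\min\{1/4,\ \kappa/(8\sqrt n)\}.
\]
The remaining constants are chosen in the order
\[
K_0,\quad K_1,\quad \tau,\quad \ve_0,\quad S,\quad j,\quad T.
\]
Here $K_0$, $K_1$ and $S$ come from Lemma \ref{lem:strict}, Lemma \ref{lem:P} and Proposition \ref{prop:S}. The numbers $\tau,\ve_0\in(0,1)$ are sufficiently small, and $j\ge3$ and $T\ge2$ are sufficiently large, each depending on its predecessors. In particular, we require
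\[
e^{K_0\tau}\le2,\qquad K_1\tau\le\kappa/2,\qquad \ve_0(Z+2+a_0^{-1})\le\tau/8.
\]
The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $(M,g)$. A constant $C_*$ may also depend on $\delta,\tau,\ve_0,S$, but not on $j$, $T$ or the solution under consideration.

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. Fix a smooth convex function $\zeta$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta(x)=x-1$ for $x\ge2$. For $z\in\bR$ define
\[
a(z)=a_0\,\chi(z-Z)\,\chi(Z+j-z),\qquad \ve(z)=\ve_0\exp\Bigl(-\int_0^za\Bigr),
\]
\[
t(z)=\int_0^z\ve,\qquad \Phi(z)=\int_0^z\ve^{-1},\qquad \psi(z)=\zeta\bigl(z-t^{-1}(T)\bigr).
\]
Then $|a'|\le1$ and $t(Z+j)\le\tau/8$. For $z\ge Z+j$, the function $\ve$ equals a constant $\ve_j$, and $\ve_j\to0$ as $j\to\infty$. One should think of $t$ as the time of a mean curvature flow.

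For $u\in C^2(M)$, let $G\subset M\times\bR$ be the graph of $u$, and let $z$ be the height function. We identify $G$ with $M$, so that $z=u$, and $a,\ve,t,\Phi,\psi$ become functions on both. Let $\nu$ be the upward unit normal, $A=\bar\gd\nu$, $H=\tr A$ and $V=\la\nu,\p_z\rg\in(0,1]$. The symbols $\bar\gd$ and $\ric$ refer to $M\times\bR$, while $\gd$ and $\lp$ refer to $G$. For smooth $u$ we have
\begin{equation}\label{eq:graph}
\begin{gathered}
|\gd z|^2=1-V^2,\qquad \gd^2z=-VA,\qquad \gd V=A(\gd z),\\
\lp V=\la\gd H,\gd z\rg-(|A|^2+\ric(\nu,\nu))V.
\end{gathered}
\end{equation}

\subsection*{The equation}
Put $W=\frac12(H^2-|A|^2)-\ric(\nu,\nu)$. For smooth $u$, the Gauss equation gives $W=\frac12(R_G-R_M)$. Choose smooth, compact, connected domains $D_1,D_2,\dots$ in the interior of $M$ with the following property: whenever a compact set lies in an open subset $U$ of the interior, it is covered by the interiors of finitely many disjoint $D_i\subset U$.

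Let $\lambda_i$ be the first Dirichlet eigenvalue of $-\lp+W$ on the graph over $D_i$. Let $\phi_i\ge0$ be its eigenfunction, normalized by $\|\phi_i\|_{C^1(D_i,g)}=1$ and extended by zero. For $s\ge0$ set
\[
w_i=2^{-i}s\,\min\bigl\{1,\ \max\{-\lambda_i,0\},\ \dist\bigl(u(D_i),\bR\setminus(Z_0+1,Z)\bigr)\bigr\},
\]
\[
r=\frac{\ve_0^2}{9(1+s)(1+\sup|W|)^2},\qquad N=\sum_i r\,\zeta(w_i\phi_i/r).
\]
Only finitely many terms are nonzero, and each has compact support in the interior of $D_i$. Thus $N\ge0$ is supported in $\{Z_0+1<u<Z\}$ and $\|N\|_{C^1}\le s$. Since the eigenvalues $\lambda_i$ are simple, $N\in C^0(M)$ depends continuously on $(s,u)\in[0,\infty)\times C^2(M)$.

If $u$ is smooth, then so is $N$, and
\begin{equation}\label{eq:N}
\lp N\ge WN-\ve_0.
\end{equation}
To see this, put $x=w_i\phi_i/r$, and note that $\lambda_i<0$ when $w_i>0$. Since $0\le x\zeta'(x)-\zeta(x)\le\min\{x,1\}\le\sqrt x$, we have
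\[
\lp(r\zeta(x))\ge rWx\zeta'(x)\ge Wr\zeta(x)-|W|\sqrt{2^{-i}rs}.
\]
Summing over $i$ gives \eqref{eq:N}.

We study the Dirichlet problem
\begin{equation}\label{eq:main}
H=F-\psi,\quad\text{where } F=\frac{V-N}{\ve},\qquad u|_{\p M}=0.
\end{equation}
The functions $N$, $a$, $\psi$ have disjoint supports. The term $\psi$ serves only to keep the graph compact, as in \cite{HH}.

Every $C^2$ solution is smooth, by alternating elliptic regularity for $u$ and for the $\phi_i$. At a negative minimum of $u$ we would have $0\ge H=1/\ve_0$, so $u\ge0$. At an interior maximum of $u$ we have $H\ge0$. Hence
\begin{equation}\label{eq:height}
\ve\psi\le1\quad\text{and}\quad t\le T+2\quad\text{on }G.
\end{equation}
We call a solution \emph{admissible} if $F\ge c_0e^{-K_0t}$. In that case $N<V\le1$, and
\begin{equation}\label{eq:lip}
H=F\ge c_0/2\quad\text{and}\quad|\gd^Mt|\le\ve/V\le2/c_0\quad\text{on }\{t\le\tau\}.
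\end{equation}
Finally, put
\[
\cL=\lp-(\ve^{-1}+2a)\la\gd z,\gd\,\cdot\,\rg,\qquad Q=|A|^2+aHV.
\]
For a solution we have $Q\ge|A|^2$.

\begin{lemma}\label{lem:evolution}
Let $u$ be a solution which is admissible or has $s=0$. Then
\begin{align}
\cL F&\le-(Q-C)F-\frac{N}{2\ve}(H^2+|A|^2),\label{eq:LF}\\
\cL t&\le-1+V(N+\ve\psi)\le-1+V.\label{eq:Lt}
\end{align}
Moreover, $|\cL\varrho|+|\cL h|\le C$ wherever $N=\psi=0$.
\end{lemma}

\begin{proof}
Note that $|A|^2+\ric(\nu,\nu)+W=\frac12(H^2+|A|^2)$ and $\psi'\ge0$. Since $\ve F=V-N$, equations \eqref{eq:graph} and \eqref{eq:N} give
\[
\lp(\ve F)\le\la\gd F,\gd z\rg-(|A|^2+\ric(\nu,\nu))\ve F-\tfrac12N(H^2+|A|^2)+\ve_0.
\]
The last term is needed only on the support of $N$, where it is at most $2\ve F/c_0$. On the other hand,
\[
\ve^{-1}\lp(\ve F)=\lp F-2a\la\gd z,\gd F\rg+\bigl(aHV+(a^2-a')|\gd z|^2\bigr)F.
\]
This proves \eqref{eq:LF}. Next, $\cL t\le-\ve HV-|\gd z|^2=-1+V(V-\ve H)$, which gives \eqref{eq:Lt}. Finally, for a function $f$ on $M$, extended to be independent of $z$, we have $\cL f=\tr_G\bar\gd^2f+((\ve^{-1}+2a)V-H)\p_\nu f$. The coefficient of $\p_\nu f$ equals $2aV$ where $N=\psi=0$.
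\end{proof}

\begin{lemma}\label{lem:boundary}
If $u\ge0$ vanishes on $\p M$ and $H\le V/\ve$, then $V/\ve_0\ge(1-2\delta)h$ on $\p M$.
\end{lemma}

\begin{proof}
Consider $b=\varrho-(1-\delta)\ve_0(1-e^{-z})h$ on $M\times\bR$, and suppose that $b|_G$ has a negative minimum. At this interior point, $\varrho=O(\ve_0)$ and $\bar\gd b=\bar\gd\varrho+O(\ve_0)$. Moreover, $\bar\gd b=-|\bar\gd b|\nu$, because $\p_zb<0$. Using $\ve\ge\ve_0e^{-z}$, we obtain
\[
0\le\lp b=\tr_G\bar\gd^2b+H|\bar\gd b|\le-h+O(\ve_0)-\ve^{-1}\p_zb\le-\delta h+O(\ve_0),
\]
a contradiction. So $b\ge0$ on $G$, and hence $(1-\delta)\ve_0h|\gd^Mu|\le1$ on $\p M$. As $V=(1+|\gd^Mu|^2)^{-1/2}$, the claim follows for small $\ve_0$.
\end{proof}

\begin{lemma}\label{lem:strict}
There is $K_0$, depending only on $(M,g)$, such that $F>c_0e^{-K_0t}$ for every admissible solution and for every solution with $s=0$.
\end{lemma}

\begin{proof}
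Suppose that $m=\min Fe^{K_0t}\le c_0$. Then $m>0$, and the minimum is attained in the interior by Lemma \ref{lem:boundary}. At that point, Lemma \ref{lem:evolution} gives
\[
0\le\cL(F-me^{-K_0t})\le\bigl(C-K_0(1-V)\bigr)F-\frac{N}{2\ve}H^2.
\]
With $K_0=5C$, this forces $V>3/4$. Then $N=V-\ve F\ge1/2$. So the solution is admissible, the point lies in $\{z<Z\}$, and $H=F\ge c_0/2$ there. The right side is then at most $CF-F^2/(4\ve_0)<0$.
\end{proof}

An admissible solution satisfies $V\ge c_0\ve e^{-K_0t}$ and $|H|\le1/\ve$. The standard estimates for the prescribed mean curvature equation \cite{GT} therefore give the following bounds:
\begin{enumerate}[(i)]
\item in $W^{2,p}$ on $\{u\le Z+2\}$ for each $p<\infty$, uniformly in $s,j,T$;
\item in $C^{2,1/2}$ on $\{u\le Z+2\}$, uniformly in $j$, $T$ and $s\in[0,S]$;
\item in $C^{2,1/2}(M)$, uniformly in $s\in[0,S]$ when $j$ and $T$ are fixed.
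\end{enumerate}

\begin{proposition}\label{prop:continuum}
For all $S$, $j$ and $T$, there is a connected set of admissible solutions $(s,u)\in[0,S]\times C^2(M)$ which meets both $\{s=0\}$ and $\{s=S\}$.
\end{proposition}

\begin{proof}
We have $H=-V(g^{kl}-V^2u^ku^l)(D_M^2u)_{kl}$. Freezing the coefficients and the right side of \eqref{eq:main}, and solving the linear Dirichlet problem, defines a continuous compact map $\mathcal T:[0,S]\times C^2(M)\to C^2(M)$. Its fixed points are the solutions.

We first compute the degree at $s=0$. A fixed point of $\omega\mathcal T(0,\cdot)$, $0<\omega\le1$, solves $H=\omega(V/\ve-\psi)$. The bounds $u\ge0$ and \eqref{eq:height} hold as before, $|H|\le1/\ve_j$, and Lemma \ref{lem:boundary} applies. At an interior minimum of $\log V+kz$, with $k\ge1$, we have $\gd V=-kV\gd z$ and hence $\la\gd H,\gd z\rg\le0$. By \eqref{eq:graph},
\[
0\le\lp(\log V+kz)\le C-k^2(1-V^2)+k/\ve_j.
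\]
For large $k$ this gives $V\ge1/2$ at that point. So the gradients of these fixed points, and hence their $C^{2,1/2}$ norms, are bounded independently of $\omega$. Thus $I-\mathcal T(0,\cdot)$ has degree one on large balls.

By Lemma \ref{lem:strict}, the open set of pairs $(s,u)$ with $F>c_0e^{-K_0t}$ contains all solutions with $s=0$ and has no solution on its boundary. The solutions in it are bounded by (iii). The Leray--Schauder continuation theorem \cite{LerayS} now gives the connected set.
\end{proof}

The next two results describe the two ends of this family.

\begin{lemma}\label{lem:collar}
Let $u$ be an admissible solution.
\begin{enumerate}[(a)]
\item If $s=0$, then $\{t\le\tau\}\subset\{\varrho\le\varrho_0\}$. In particular, $\theta$ extends continuously to $\{t\le\tau\}$.
\item For any $s$, we have $\varrho\le\min\{\varrho_0,c_0\tau/8\}$ and $H\ge(1-3\delta)h$ on $\{z\le Z_0\}$.
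\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $C$ is large, then $Ct-\varrho\ge0$ on $\{t\ge1\}$, and $\cL(Ct-\varrho)<0$ on $\{t\le1\}$ by Lemma \ref{lem:evolution}. Hence $\varrho\le Ct$, and it suffices to take $\tau\le\varrho_0/C$.

(b) Independently of $\ve_0$, choose a positive smooth function $b$ on $[0,Z_0+1]$ with $b'>0$, $b(Z_0)\le\min\{\varrho_0,c_0\tau/8,\delta c_0\}$ and $b(Z_0+1)\ge\max(\varrho+h)$. On $\{z\le Z_0+1\}$ we have $N=a=\psi=0$, so $\cL b(z)\le-b'/\ve_0+|b''|$. The functions
\[
b(z)-\varrho\qquad\text{and}\qquad b(z)+F-(1-2\delta)h
\]
are nonnegative on $\p G$ and on $\{z=Z_0+1\}$, by Lemma \ref{lem:boundary} and the choice of $b$. Where the second one is negative, $\cL F\le CF\le C\max h$. So for small $\ve_0$, neither function has a negative interior minimum.
\end{proof}

\begin{proposition}\label{prop:S}
There is $S$, independent of $j$ and $T$, such that for every admissible solution with $s=S$, the map $\theta$ has no continuous extension to $\{z\le Z\}$.
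\end{proposition}

\begin{proof}
Otherwise there are admissible solutions $(s_l,u_l)$, for some $j_l$ and $T_l$, such that $s_l\to\infty$ and $\theta$ extends to $\{u_l\le Z\}$. The functions $\min\{u_l,Z+1\}$ are uniformly Lipschitz, so we may assume that they converge uniformly to some $u_\infty$. Cover $\{Z_0+2\le u_\infty\le Z-1\}$ by the interiors of finitely many disjoint domains $D_i\subset\{Z_0+1<u_\infty<Z\}$.

For large $l$, these interiors cover a band $X=\{z_-\le u_l\le z_+\}$, where $z_\pm$ are regular values with $z_+-z_->4\pi R_0^{-1/2}$. Both ends of $X$ are homologous to $\p M$ in $\{u_l\le Z\}$, so $(\theta,z)$ has nonzero degree on $X$. In the metric of the graph, the ends are at distance at least $z_+-z_-$. The function $f$ defined by $f=\log\phi_i$ on $X\cap D_i$ satisfies
\[
-2\lp f-|\gd f|^2+R_G=R_M+2\lambda_i+|\gd f|^2.
\]
By Theorem \ref{thm:band}, one of these finitely many eigenvalues satisfies $\lambda_i\le-R_0/4$.

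Along a subsequence the index $i$ is fixed, and then $w_i\to\infty$. By (i), the metrics on $D_i$ are bounded in $W^{1,p}$ and the potentials $W$ are bounded in $L^p$, for all $p$. So $\lambda_i$ is bounded, and elliptic estimates bound $1=\|\phi_i\|_{C^1}$ by a fixed multiple of $\sup\phi_i$. Thus $\sup N\ge w_i\sup\phi_i-r\to\infty$. This contradicts $N<1$.
\end{proof}

From now on, all solutions are admissible and have $s\le S$.

\section{The Structure of Necks}\label{sec:necks}
On $\{\tau/8<t<\tau\}$, equation \eqref{eq:main} is the translator equation $H=V/\ve_j$. The vertical translates of this part of $G$ form a mean curvature flow in $\{\tau/8<t<\tau\}\times\bR\subset M\times\bR$. Its arrival time is $U(x,z)=t(u(x))-\ve_jz$, and
\begin{equation}\label{eq:arrival}
\bar\gd U=-\nu/H,\qquad|\gd^Mt|^2=(1-V^2)/H^2.
\end{equation}
The following estimate is proved in Appendix \ref{sec:appendix}. It determines our choice of $T=T(j)$.

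\begin{proposition}\label{prop:noncollapsing}
There is $\alpha_0>0$, independent of $j$ and $u$, such that the following holds when $T$ is sufficiently large depending on $j$. Let $x\in G$ with $\tau/8\le t(x)\le\tau$. In normal coordinates centered at $x$, the two open balls of radius $\alpha_0/H(x)$ tangent to $G$ at $x$ are disjoint from $G$.
\end{proposition}

\begin{corollary}\label{cor:derivative}
On $\{\tau/4\le t\le3\tau/4\}$ we have $|\gd H|\le C_*H^2$ and $|D^2_Mt|\le C_*$.
\end{corollary}

\begin{proof}
We claim that, for some uniform $\rho>0$ and each point $x$ in this region, the flow satisfies $|A|\le H(x)/\rho$ on the backward parabolic ball of radius $\rho/H(x)$ about $x$. This is the curvature estimate of Haslhofer and Kleiner \cite[Theorem 1.8]{HK}. As they work in Euclidean space, we recall their argument.

Suppose that the claim fails for a sequence $\rho\to0$, and rescale these parabolic balls to unit size. By \eqref{eq:lip}, the rescaled metrics converge smoothly to the Euclidean metric, and the domains of the flows exhaust $\bR^{n+1}$. Write $E_q$ for the rescaled subgraph at time $q\le0$. The origin lies on $\p E_0$, with mean curvature $\rho\to0$. By Proposition \ref{prop:noncollapsing}, after a rotation, $E_0$ converges to $\{x_{n+1}\le0\}$.

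Fix $q<0$. Let $R$ be large and $d=2n|q|/R$. Consider the ball of radius $R$ whose highest point is $(0,\dots,0,d)$. It is not contained in $E_q$, since otherwise the avoidance principle would place the origin in the interior of $E_0$. Raise a ball of this radius along the axis, starting in $E_0\subset E_q$, until it first touches $\p E_q$. Up to errors tending to zero, the contact point has height in $[0,d]$, lies within $\sqrt{2dR}$ of the origin, and has $H\le n/R$. We use the exterior ball at this point and let $R\to\infty$. It follows that $E_q$ also converges to $\{x_{n+1}\le0\}$.

The complement of $E_q$ is foliated by mean convex hypersurfaces, so $\p E_q$ minimizes area from the outside. Its area in any fixed ball is therefore at most that of the limiting hyperplane plus $o(1)$. White's local regularity theorem \cite{White-reg}, which applies in Riemannian manifolds, now gives smooth convergence to a static hyperplane. This contradiction proves the claim.

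Interior estimates then give $|\gd^kA|\le C_*H^{k+1}$ for $k\le2$. By \eqref{eq:arrival}, the entries of $\bar\gd^2U$ are bounded by $|A|/H$, $|\gd H|/H^2$ and $|\lp H+(|A|^2+\ric(\nu,\nu))H|/H^3$. Hence $|D_M^2t|\le C_*$.
\end{proof}

\begin{proposition}\label{prop:neck}
Given $\Lambda>0$, the following holds for all large $j$. Let $\tilde u$ be a Morse function with $\|\tilde u-u\|_{C^2}\le\ve_j^2$. Let $x$ be a critical point of $\tilde u$ of index two with $\tau/3\le t(x)\le2\tau/3$. Then the attaching circle of the handle at $x$ is freely homotopic in $\{\tilde u<\tilde u(x)\}$ to a loop $\beta\subset\{u\le\tilde u(x)-\Lambda\ve_j\}$ which is contractible in $M$ and satisfies $\int_\beta H\le2\pi+\delta$. The integral is taken with respect to arclength in $G$.
\end{proposition}

\begin{proof}
Consider a sequence of counterexamples with $j\to\infty$, and the functions
\[
y\mapsto\ve_j^{-1}\bigl(u(\exp_x(\ve_jy))-u(x)\bigr).
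\]
Their gradients at $0$ tend to zero, and their Hessians are bounded by Corollary \ref{cor:derivative}. A subsequence converges smoothly on compact sets to an entire solution $\hat u$ of $H=V$ on $\bR^n$. The rescalings of $\tilde u$ converge to $\hat u$ in $C^2_{\mathrm{loc}}$.

The graph of $\hat u$ generates an ancient flow with interior and exterior tangent balls of radius $\alpha_0/H$. Such a flow is convex \cite[Theorem 1.10]{HK}, so $\hat u$ is concave. Because $x$ has index two, the kernel of $D^2\hat u(0)$ has dimension at least $n-2$. By the strong maximum principle for the second fundamental form, this kernel splits off. Thus $\hat u$ is an entire concave solution in two variables. By X.-J. Wang \cite[Theorem 1.1]{XJW}, it is the rotationally symmetric bowl $\hat u=f(\rho)$, which is strictly concave and satisfies $f'(\rho)/\rho\to-1$.

Fix $\rho$ so large that $f(\rho)<-\Lambda-1$ and
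\[
2\pi\rho\,\bigl(1+f'(\rho)^2\bigr)^{-1/2}<2\pi+\delta.
\]
The left side is the integral of $H$ over the level circle of radius $\rho$. For large $j$, the function $\tilde u$ is strictly concave on the corresponding two-dimensional disk of radius $\rho\ve_j$ in normal coordinates, with its maximum at $x$. So the punctured disk lies in $\{\tilde u<\tilde u(x)\}$, and its small circles represent the attaching circle. Its boundary is the required loop, a contradiction.
\end{proof}

\section{The Systolic Inequality}\label{sec:inequality}
In this section, we suppose that the infimum of $\int_\alpha H_{\p M}$ over all meridians is greater than $2\pi$, possibly infinite, and we derive a contradiction. We choose $\delta$ so small that
\begin{equation}\label{eq:contrary}
(1-5\delta)\int_\alpha H_{\p M}>2\pi+2\delta\qquad\text{for every meridian }\alpha\subset\p M.
\end{equation}
When $\theta$ has been extended to a larger subset of $M$, we define meridians in that subset in the same way as before.

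On $\{t\le\tau\}$ put $P=H-\kappa+K_1t$. By \eqref{eq:lip},
\begin{equation}\label{eq:Pbounds}
c_0/4\le H/2\le P\le H-\kappa/2.
\end{equation}
The next lemma is our maximum principle for loops.

\begin{lemma}\label{lem:P}
There is $K_1$, depending only on $(M,g)$ and $\delta$, with the following property. Let $c>0$, and for Lipschitz loops $\beta:\bR/\mathbb Z\to G\cap\{t\le\tau\}$ define
\[
\cE(\beta)=\int_\beta P+c\,e^{\Phi(\beta(0))}.
\]
Then no loop in $\{t<\tau\}\setminus\p G$ is a local minimizer of $\cE$.
\end{lemma}

\begin{proof}
Embed $M$ isometrically in some $\bR^m$, so that $G\subset\bR^{m+1}$. Let $\mathrm{II}$ be the second fundamental form of $G$ in $\bR^{m+1}$. Let $X_1,\dots,X_{m+1}$ be the tangential parts of the coordinate vector fields, and let $Y=-(\ve^{-1}+2a)\gd z$. Then $\sum X_k\otimes X_k$ is the inverse metric of $G$, and $\sum X_k\otimes\gd X_k=0$, because $\mathrm{II}$ is normal to $G$. In particular, $\sum\gd_{X_k}X_k=0$ and $\sum X_k^2+Y=\cL$.

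Let $e$ be the unit tangent of $\beta$, and complete it to an orthonormal basis $e,e_2,\dots,e_n$. Along the flow of a vector field $X$, the second derivative of $\int_\beta P$ is
\[
\int_\beta X^2P+2(XP)\la\gd_eX,e\rg+P\bigl(\la\gd_e\gd_XX,e\rg-\mathrm{Rm}_G(X,e,X,e)+|(\gd_eX)^\perp|^2\bigr).
\]
Add the second derivatives of $\cE$ along all the $X_k$ to its first derivative along $Y$. At a local minimizer the result is nonnegative:
\begin{equation}\label{eq:loop}
0\le\int_\beta(\cL P+qP)+c\,(\cL e^\Phi)(\beta(0)),
\end{equation}
where $q=-\ric_G(e,e)+\sum_{i\ge2}|\mathrm{II}(e,e_i)|^2+\la\gd_eY,e\rg$.

The Gauss equation and \eqref{eq:graph} give
\begin{align*}
-\ric_G(e,e)&\le|A(e)|^2-HA(e,e)+C,\\
|\mathrm{II}(e,e_i)|^2&\le A(e,e_i)^2+C,\\
\la\gd_eY,e\rg&\le(\ve^{-1}+2a)VA(e,e)+2.
\end{align*}
Since $|A(e)|^2+\sum_{i\ge2}A(e,e_i)^2\le|A|^2$ and $V/\ve-H=N/\ve$, we obtain
\[
q\le|A|^2+(N/\ve+2a_0)|A|+C.
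\]
We combine this with Lemma \ref{lem:evolution} and \eqref{eq:Pbounds}. Using $2H|A|\le H^2+|A|^2$ and $H\le\sqrt n|A|$, we find
\[
\cL P+qP\le-\Bigl(\frac\kappa2-2\sqrt n\,a_0\Bigr)|A|^2+C|A|-K_1+N\Bigl(K_1-\frac{\kappa|A|}{2\ve_0}\Bigr).
\]
The first bracket is at least $\kappa/4$. So the first three terms have nonpositive sum if $K_1=C^2/\kappa$. The last term is nonpositive for small $\ve_0$, as $|A|\ge c_0/(2\sqrt n)$. Finally,
\[
\cL e^\Phi=-\ve^{-1}e^\Phi\bigl(HV+a|\gd z|^2\bigr)<0.
\]
This contradicts \eqref{eq:loop}.
\end{proof}

\begin{proposition}\label{prop:long}
There is a constant $\Lambda$, independent of $j$ and $u$, such that the following holds for all large $j$. Let $z_1$ be a regular value of $u$ with $\tau/3\le t(z_1)\le2\tau/3$, and let $\theta$ be extended continuously to $\{z\le z_1\}$. Then every meridian $\beta\subset\{z\le z_1-\Lambda\ve_j\}$ satisfies $\int_\beta H>2\pi+\delta$.
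\end{proposition}

\begin{proof}
Let $\Omega\subset M$ consist of $\{u\le z_1\}$ and all points whose downward gradient line for $u$ reaches that set. As $z_1$ is a regular value, $\Omega$ is open and retracts onto $\{u\le z_1\}$. So $\theta$ extends to $\Omega$. Define $\cE$ as in Lemma \ref{lem:P}, with $c=7e^{k-\Phi(z_1)}$, where $k>0$ will be chosen independently of $j$ and $u$.

We claim that every loop with $\cE(\beta)\le7$ lies in $\Omega$ if $k$ is large. By \eqref{eq:Pbounds}, such a loop has length at most $Z_0$ and $\int_\beta H\le14$. Its base point satisfies $z\le z_1-k\ve_j$. We may assume that $\beta$ meets $\{z=z_1\}$. For large $j$, Corollary \ref{cor:derivative} then applies near $\beta$. It shows that $H$ varies by a factor of at most $C_*$ along $\beta$. Hence $|z-z_1|\le C_*/H$ on $\beta$. Evaluating at the base point, we see that $V=\ve_jH\le C_*/k$ on all of $\beta$. By \eqref{eq:arrival},
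\[
|t-t(z_1)|\le C_*\ve_j/H=C_*V/H^2\le(C_*/k)\,|\gd^Mt|^2\qquad\text{on }\beta.
\]
Along a gradient line, $|\gd^Mt|^2$ changes by at most $2\sup|D_M^2t|\le C_*$ per unit change of $t$. So for large $k$, the downward gradient line from any point of $\beta\cap\{z>z_1\}$ reaches the level $z_1$. This proves the claim.

Put $\Lambda=k+\log(7/\delta)$. If the proposition fails, some meridian has $\cE\le2\pi+2\delta<7$. Take a minimizing sequence for $\cE$ among the meridians in $\Omega\cap\{t\le\tau\}$, parametrized with constant speed. A subsequence converges uniformly to a loop $\beta$ with $\cE(\beta)\le2\pi+2\delta$. By the claim, $\beta\subset\Omega$. Hence $\beta$ is a meridian and attains the minimum. It lies in $\{z\le z_1+Z_0\}\subset\{t<\tau\}$. By Lemma \ref{lem:P}, it must meet $\p G$.

It follows that $\beta\subset\{z\le Z_0\}$, where Lemma \ref{lem:collar}(b) gives $P\ge(1-4\delta)h$. By that lemma and \eqref{eq:lip}, the normal segments from $\beta$ to $\p M$ stay in $\{t\le\tau/4\}\subset\Omega$. Thus $\Pi\circ\beta$ is a meridian in $\p M$, and
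\[
(1-5\delta)\int_{\Pi\circ\beta}H_{\p M}\le\int_\beta P\le2\pi+2\delta.
\]
This contradicts \eqref{eq:contrary}.
\end{proof}

\begin{corollary}\label{cor:extension}
If $j$ is large and $\theta:\p M\to T^{n-1}$ has a continuous extension to $\{t\le\tau/2\}$, then it has one to $\{t\le3\tau/5\}$.
\end{corollary}

\begin{proof}
Choose a Morse function $\tilde u$ with distinct critical values and $\|\tilde u-u\|_{C^2}\le\ve_j^2$. Start from a regular sublevel set of $\tilde u$ between $\{t\le2\tau/5\}$ and $\{t\le\tau/2\}$. Attach handles one at a time, until the sublevel set contains $\{t\le3\tau/5\}$. Since the torus is aspherical, the map extends over each handle, unless the handle has index two and the image of its attaching circle is not contractible.

Suppose that this happens at a critical point $x$. Then $\theta$ has been extended to $\{\tilde u<\tilde u(x)\}$. Choose a regular value $z_1$ of $u$ in $(\tilde u(x)-2\ve_j,\tilde u(x)-\ve_j)$. Let $\Lambda$ be the constant of Proposition \ref{prop:long}, and apply Proposition \ref{prop:neck} with $\Lambda+2$. We obtain a meridian in $\{z\le z_1-\Lambda\ve_j\}$ with $\int_\beta H\le2\pi+\delta$. This contradicts Proposition \ref{prop:long}.
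\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
First let $\varphi=0$ and $R_M>0$, and suppose that \eqref{eq:contrary} holds. Fix a large $j$, and consider the connected family of Proposition \ref{prop:continuum}. By Corollary \ref{cor:extension}, the property that $\theta$ extends to $\{t(u)\le\tau/2\}$ passes from $u$ to any other solution $u'$ with $|t(u)-t(u')|\le\tau/10$. So it holds for all members of the family or for none. It holds at $s=0$ by Lemma \ref{lem:collar}(a), and it fails at $s=S$ by Proposition \ref{prop:S}. This contradiction shows that meridians exist and that $\inf_\alpha\int_\alpha H_{\p M}\le2\pi$.

In general, put $\tilde g=e^{2\varphi/(n-1)}g$. Then
\begin{equation}\label{eq:conformal}
\begin{gathered}
e^{2\varphi/(n-1)}\tilde R=\bigl(-2\lp_M\varphi-|\gd^M\varphi|^2+R_M\bigr)+\tfrac1{n-1}|\gd^M\varphi|^2\ge0,\\
\tilde H\,d\tilde s=\bigl(H_{\p M}+\la\gd^M\varphi,\eta\rg\bigr)\,ds.
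\end{gathered}
\end{equation}
Solve $\lp_{\tilde g}w=-1$ with $w|_{\p M}=0$. For small $c>0$, the metric $(1+cw)^{4/(n-2)}\tilde g$ has positive scalar curvature and positive boundary mean curvature. Apply the first case to it and let $c\to0$. The resulting infimum over meridians is attained, by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{The Equality Case of Theorem \ref{thm:main}}\label{sec:rigidity}
Suppose first that $\varphi$ is constant and that $M$ is covered by $B^2(r)\times\bR^{n-2}$. Then $\p M$ is connected and flat with $b_1\ge n-1$. So it is a torus, and $\theta$ is injective on $\pi_1$. The meridians are exactly the projections of the noncontractible loops in $S^1(r)\times\bR^{n-2}$. Hence $\sigma(M,g)=2\pi r$, and equality holds.

It remains to prove the converse, which we state in normalized form.

\begin{theorem}\label{thm:rigidity}
In the setting of Theorem \ref{thm:main}, suppose that
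\[
\inf_{\p M}\bigl(H_{\p M}+\la\gd^M\varphi,\eta\rg\bigr)=1\qquad\text{and}\qquad\sigma(M,g)=2\pi.
\]
Then $\varphi$ is constant and the universal cover of $M$ is $B^2(1)\times\bR^{n-2}$.
\end{theorem}

The foliation argument of \cite{Wang} starts from a minimizing hypersurface dual to an extension of $\theta_1$, which need not exist here. We vary the metric instead. In this section, $A$ denotes the second fundamental form of $\p M$.

\begin{lemma}\label{lem:constant}
The function $\varphi$ is constant, and $R_M=0$.
\end{lemma}

\begin{proof}
Otherwise the scalar curvature $\tilde R\ge0$ in \eqref{eq:conformal} is not identically zero. Solve $\frac{4(n-1)}{n-2}\lp_{\tilde g}w=\tilde Rw$ with $w|_{\p M}=1$. Then $w>0$, and $\p_\eta w>0$ by the Hopf lemma. The scalar flat metric $w^{4/(n-2)}\tilde g$ induces the same boundary metric as $\tilde g$ and has strictly larger mean curvature. So $\int_\alpha H>2\pi$ for all meridians, contrary to Theorem \ref{thm:integral}.
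\end{proof}

\begin{lemma}\label{lem:variation}
We have $H_{\p M}=1$ and $\ric_M=0$. Moreover, $\int_{\p M}\la A,k\rg\ge0$ for every smooth symmetric $2$-tensor $k$ on $M$ such that $\sigma(M,g+sk)\ge2\pi$ for small $s>0$.
\end{lemma}

\begin{proof}
For a metric $g'$, let $\lambda(g')$ be the minimum of
\[
\int_M\bigl(4|df|^2+Rf^2\bigr)+2\int_{\p M}(H-1)f^2\qquad\text{subject to}\quad\int_Mf^2=1,
\]
where all quantities refer to $g'$. If $\lambda(g')>0$, then the minimum stays positive when $H-1$ is replaced by $H-c$, for some $c>1$. Write the corresponding positive eigenfunction as $e^{\varphi'/2}$. Its equation says that $-2\lp\varphi'-|d\varphi'|^2+R>0$ and $H+\p_\eta\varphi'=c$. Theorem \ref{thm:integral} then gives $\sigma(M,g')<2\pi$. Thus
\[
\sigma(M,g')\ge2\pi\quad\Longrightarrow\quad\lambda(g')\le0.
\]
Since $R_M=0$ and $H_{\p M}\ge1$, it follows that $\lambda(g)=0$, that the eigenfunction is constant, and that $H_{\p M}=1$. The eigenvalue is simple. So the first variation formula for $\int_MR+2\int_{\p M}(H-1)$ gives
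\[
\vol(M)\,\frac{d}{ds}\Big|_{s=0}\lambda(g+sk)=-\int_M\la\ric_M,k\rg-\int_{\p M}\la A,k\rg.
\]
This is nonpositive for every $k$ as in the statement. Tensors supported in the interior do not change $\sigma$. Hence $\ric_M=0$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:parallel}
The boundary is a flat torus, and $A=e\otimes e$ for a parallel unit one-form $e$ on $\p M$.
\end{lemma}

\begin{proof}
Since $\ric_M=0$ and $H_{\p M}>0$, the boundary is connected: a shortest geodesic between two components would be unstable. Every nonnegative tensor $k$ is allowed in Lemma \ref{lem:variation}, so $A\ge0$. As $\tr A=1$, the Gauss equation gives
\[
R_{\p M}=1-|A|^2\ge0.
\]
By Theorem \ref{thm:band}, applied to long products, $\p M$ has no metric of positive scalar curvature. Bourguignon's deformation argument shows that $\p M$ is Ricci flat. Since $b_1(\p M)\ge n-1$, Bochner's theorem shows that it is a flat torus. Thus $|A|=\tr A=1$, and at each point $A$ is an orthogonal projection of rank one.

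Only finitely many free homotopy classes of meridians contain a curve of length $2\pi$, and the lengths in all other classes are bounded away from $2\pi$. Let $e_1,\dots,e_m$ be the parallel unit one-forms dual to the directions of these shortest classes. Suppose that $\la k,e_i\otimes e_i\rg>0$ on $\p M$ for all $i$. Then each closed form $e_i$ has norm less than one in the metric induced by $g+sk$, for small $s>0$. Hence $\sigma(M,g+sk)\ge2\pi$. By Lemma \ref{lem:variation} and continuity, $\int_{\p M}\la A,k\rg\ge0$ whenever $\la k,e_i\otimes e_i\rg\ge0$ for all $i$.

Suppose that at some point $A$ differs from every $e_i\otimes e_i$. Then $\la A,e_i\otimes e_i\rg<c<1$ near that point, for some $c$ and all $i$. Take $k=f(cg-A)$ on $T\p M$, where $f\ge0$ is a bump function supported there. It satisfies the condition above, but $\la A,k\rg=(c-1)f$. This is a contradiction. So $A$ takes its values in the finite set $\{e_i\otimes e_i\}$, and it is parallel because $\p M$ is connected.
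\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Attach $[1,\infty)\times\p M$ to $M$, with the flat metric
\[
dr^2+g|_{\p M}+(r^2-1)\,e\otimes e.
\]
By Lemma \ref{lem:parallel}, the first and second fundamental forms match. We obtain a complete Ricci flat metric of class $C^{1,1}$. It is analytic in harmonic coordinates \cite{DK}, and it is flat on an open set. Hence it is flat, and its universal cover is $\bR^n$.

Since $M$ is a deformation retract of the enlarged manifold, its preimage in $\bR^n$ is its universal cover. This preimage is connected and has locally convex boundary, so it is convex. Each boundary component is complete and has parallel second fundamental form with eigenvalues $1,0,\dots,0$. It is therefore a round cylinder $S^1(1)\times\bR^{n-2}$. A closed convex set with such a boundary component is $B^2(1)\times\bR^{n-2}$.
\end{proof}

\appendix
\section{Noncollapsing for Translators with Variable Speed}\label{sec:appendix}
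Here we prove Proposition \ref{prop:noncollapsing}. The point is that the estimates do not deteriorate while $\ve$ decreases from $\ve_0$ to $\ve_j$. We work on $\{z>Z\}$, where $N=0$ and $F=V/\ve$. Put $L=\lp-\ve^{-1}\la\gd z,\gd\,\cdot\,\rg$. By Lemma \ref{lem:evolution} and its proof,
\begin{equation}\label{eq:appF}
LF\le|\gd F|-(Q-C)F,\qquad Lt\le-1+\ve\psi\le0.
\end{equation}
Below, $K\ge6K_0+1$ is a large constant that depends only on $(M,g)$. We may therefore assume that $K\ve_0\le1$, so that $K|\gd t|\le1$. A constant $C_j$ may depend on $j$, but not on $T$ or $u$.

\begin{lemma}\label{lem:A}
We have $|D_M^2u|\le C_je^{5K_0T}$ on $M$. If $T$ is large depending on $j$, then $|A|\le C_*e^{Kt}F$ on $\{z\ge Z+1,\ t\le T\}$.
\end{lemma}

\begin{proof}
We follow the method of \cite{HH}. The curvature tensor of $M\times\bR$ vanishes on $\p_z=\gd z+V\nu$. So the Codazzi equation gives $\gd^2V=\gd_{\gd z}A-VA^2+O(V)$. Substituting $H=V/\ve-\psi$ into Simons' identity, we obtain
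\[
LA=-QA-\psi A^2+\psi'VA+\frac a\ve(dz\otimes dV+dV\otimes dz)+O(1+|A|+F).
\]
The third and fourth terms have nonnegative inner product with $A$, because $\gd V=A(\gd z)$.

The tensor $\gd A$ differs from a totally symmetric trace-free tensor by $O(|\gd H|+1)$. No nonzero tensor of that kind is the product of a one-form and a $2$-tensor. So the Cauchy--Schwarz inequality improves to
\[
|\gd A|^2\ge(1+c)\,|\gd|A||^2-C(|\gd F|^2+1),\qquad c=c(n)\in(0,1).
\]
Put $f_1=\log|A|$ and $f_2=\log F$. Where $|A|\ge1+F$, we conclude that
\begin{align*}
Lf_1&\ge(c-1)|\gd f_1|^2-CF^2|A|^{-2}|\gd f_2|^2-Q-\psi|A|-C,\\
Lf_2&\le-|\gd f_2|^2+|\gd f_2|-Q+C.
\end{align*}
Let $1-c/2\le p\le1$ and $K_0\le k\le K$, and consider $f=pf_1-f_2-kt$. At an interior maximum of $f$ we have $|\gd f_2-p\gd f_1|\le1$. Since $p(c-1)+p^2\ge c/4$, the gradient terms in $Lf$ are bounded below there as soon as $|A|/F$ is large. So at such a point,
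\begin{equation}\label{eq:alternative}
|A|\le C(1+F)\qquad\text{or}\qquad(1-p)|A|^2\le\psi|A|+C+k\,Lt.
\end{equation}

First take $p=1-c/2$ and $k=K_0$, and maximize $f$ over $\{z\ge Z+1\}$. Recall that $F,\psi\le1/\ve_j$. By \eqref{eq:alternative} and estimate (ii) of Section \ref{sec:graphs}, we have $|A|\le C_j$ at the maximum. Since $Fe^{K_0t}\ge c_0$, it follows that $f\le C_j$. Hence $|A|\le C_je^{2K_0t}$ everywhere. The first assertion follows from $|D^2_Mu|\le|A|V^{-3}$, admissibility and \eqref{eq:height}.

Next take $p=1$ and $k=K$, and maximize $f$ over $\{z\ge Z+1,\ t\le T\}$. Here $\psi=0$ and $Lt\le-1$, so the second alternative in \eqref{eq:alternative} is impossible for large $K$. Thus $f\le C$ at an interior maximum. On $\{z=Z+1\}$ we have $f\le C_*$ by (ii). On $\{t=T\}$ we have $e^f\le C_je^{(3K_0-K)T}\le1$ for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noncollapsing}]
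We use the two-point function of Andrews \cite{Andrews}, in a Riemannian form as in \cite{Brendle}. For nearby points $x,y\in M\times\bR$, let $d$ be their distance, $D=d^2/2$ and $X=\bar\gd_xD=-\exp_x^{-1}y$. Let $X_z=z(x)-z(y)$ be the vertical component of $X$. For $x,y\in G$ define
\[
\cZ(x,y)=\mu(x)D-\la X,\nu(x)\rg,\qquad\mu=\Lambda e^{Kt}F.
\]
In this proof $\nu$ may be either unit normal. Reversing it changes the signs of $V$, $H$ and $A$. It preserves $Q$ and the equation $H=\Phi'V$, and we keep $F=|H|$.

By the gradient bound on $\{u\le Z+3\}$, we can choose a small $r_0\le1/2$, independent of $j$ and $T$, with the following property. Balls in $M$ of radius $r_0$ about points of $\{u\ge Z+1\}$ avoid $\p M$, and those about points of $\{u=Z+1\}$ lie in $\{u\le Z+2\}$. We consider the pairs with
\[
z(x)\ge Z+1,\qquad t(x)\le T-1,\qquad d\le r_0.
\]
It suffices to show that $\cZ\ge0$ on this set, for both normals and for some $\Lambda\le C_*$ with $\mu r_0>2$. Indeed, this says that the two tangent balls of radius $1/\mu(x)$ miss $G$.

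By Lemma \ref{lem:A}, we can take $\Lambda\le C_*$ so large that $\mu\ge2|A|+F+3/r_0$. Then $\cZ>0$ when $d=r_0$, and also when $d>0$ is sufficiently small. Taylor's formula gives $|\la X,\nu\rg|\le D\sup|D^2_Mu|$, where the supremum is over the ball of radius $r_0$. After increasing $\Lambda$, estimate (ii) shows that $\cZ>0$ when $z(x)=Z+1$ and $y\ne x$. The same holds when $t(x)=T-1$ and $T$ is large, since there
\[
\mu\ge\Lambda c_0e^{(K-K_0)(T-1)}>C_je^{5K_0T}.
\]
If $\cZ$ is negative somewhere, we can therefore increase $\Lambda$ until $\cZ$ has minimum zero at an interior pair with $x\ne y$. We show that this is impossible.

At this pair, $\la X,\nu\rg=\mu D$ and $\mu d\le2$. We identify the tangent spaces at $x$ and $y$ by parallel transport, and we evaluate all quantities at $x$ unless otherwise indicated. The second derivatives of $D$ agree with their Euclidean values up to $O(d^2)$, with no error in the direction $\p_z$. The third derivatives are $O(d)$. Criticality in $x$ gives
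\begin{equation}\label{eq:critical}
D\,\gd\mu=-(\mu-A)X^\top+O(d^2).
\end{equation}
The ambient gradient of $\cZ$ in $y$ is $\nu-\mu X+O(d^2)$, and it is normal to $G$. Its vertical component is exactly $V-\mu X_z$. Now $\nu-\mu X$ is the image of $\nu$ under the reflection $\mathcal R$ in $X^\perp$. So, given an orthonormal basis $e_i$ of $T_xG$, there is an orthonormal basis $e_i'=\mathcal Re_i+O(d^2)$ of $T_yG$.

For an ambient function $f$ we have $Lf=\tr_G\bar\gd^2f-\Phi'\p_zf$. We also have $\lp\nu=\gd H-|A|^2\nu+O(1)$ and $\gd H=\Phi'A(\gd z)+\Phi''V\gd z$. Finally, $Q=|A|^2+\Phi''V^2$ and $\la X,\gd z\rg=X_z-V\mu D$. These identities give
\begin{align*}
L_x\cZ&=D(L\mu+Q\mu)+2\la\gd\mu,X\rg+n\mu-H-(\mu\Phi'+V\Phi'')X_z+O(d),\\
L_y\cZ&=n\mu-\Phi'(y)(V-\mu X_z)+O(d).
\end{align*}
For the mixed derivatives, using \eqref{eq:critical} in the second step,
\begin{align*}
\sum_i\gd^x_{e_i}\gd^y_{e_i'}\cZ&=\la\gd\mu,X\rg+D^{-1}\la(\mu-A)X^\top,X^\top\rg-n\mu+H+O(d)\\
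&=-n\mu+H+O(d).
\end{align*}
At a minimum, $L_x\cZ+L_y\cZ+2\sum_i\gd^x_{e_i}\gd^y_{e_i'}\cZ\ge0$. Since $H=\Phi'V$, this reads
\begin{align*}
0\le{}&D(L\mu+Q\mu)+2\la\gd\mu,X\rg-\mu X_z\bigl(\Phi'(x)-\Phi'(y)\bigr)\\
&+V\bigl(\Phi'(x)-\Phi'(y)-\Phi''(x)X_z\bigr)+O(d).
\end{align*}
The third term is nonpositive, because $\Phi'$ is nondecreasing. The fourth is $O(Fd^2)=O(d)$, because $|\Phi''|+|\Phi'''|\le C\Phi'$.

Put $w=|X^\top|/D$. From \eqref{eq:critical} and $\mu\ge2|A|$ we get
\[
|\gd\mu|\le2\mu w+C,\qquad 2D^{-1}\la\gd\mu,X\rg\le-\mu w^2+C/d.
\]
Moreover, $d\le|X^\top|+\mu D$, so $2/d\le w+\mu$. By \eqref{eq:appF} and $K|\gd t|\le1$,
\[
L\mu+Q\mu\le C|\gd\mu|+(C-K)\mu.
\]
Dividing the inequality at the minimum by $\mu D$, we arrive at
\[
0\le-w^2+Cw+C-K.
\]
Here $C$ depends only on $(M,g)$. For large $K$ this is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ambrozio} L. Ambrozio, \emph{Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds}, J. Geom. Anal. \textbf{25} (2015).
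\bibitem{Andrews} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012).
\bibitem{BZ} Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.
\bibitem{Brendle} S. Brendle, \emph{An inscribed radius estimate for mean curvature flow in Riemannian manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{16} (2016).
\bibitem{BH} S. Brendle and P.-K. Hung, \emph{Systolic inequalities and the Horowitz--Myers conjecture}, arXiv:2406.04283.
\bibitem{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.
\bibitem{Chow} T.-K. A. Chow, \emph{Sharp fill-in inequalities and rigidity for spin initial data sets}, arXiv:2611.19617.
\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981).
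\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. \textbf{33} (1991).
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{Gromov} M. Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. \textbf{28} (2018).
\bibitem{HH} R. Haslhofer and O. Hershkovits, \emph{Singularities of mean convex level set flow in general ambient manifolds}, Adv. Math. \textbf{329} (2018); arXiv:1508.00840.
\bibitem{HK} R. Haslhofer and B. Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. \textbf{70} (2017); arXiv:1304.0926.
\bibitem{Ilmanen} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994).
\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. \textbf{77} (1984).
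\bibitem{LS} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. \textbf{98} (1973).
\bibitem{LerayS} J. Leray and J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. \textbf{51} (1934).
\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979).
\bibitem{XJW} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. \textbf{173} (2011).
\bibitem{Wang} Y. Wang, \emph{Rigidity results involving stabilized scalar curvature}, arXiv:2501.06951.
\bibitem{White-reg} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. \textbf{161} (2005).
\bibitem{White-top} B. White, \emph{Topological change in mean convex mean curvature flow}, Invent. Math. \textbf{191} (2013).
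\end{thebibliography}

\end{document}
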